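# Back Stress and the Limits of Weakest Link Behavior in Crystal Plasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The strength of a small region of a crystal is commonly measured by loading it while its surroundings are frozen. Simulations suggest that a region larger than the plastic events inherits the yield stress of its weakest part, and a link dimension above two has been attributed to extended events. Here the joint distribution of the local yield stresses of boxes and subboxes is derived, in the large-system limit, for a class of pinned edge dislocation systems with untruncated interactions. Events stay localized and each yield stress is Weibull distributed, yet inheritance fails however large the boxes are. The cause is a scale-independent back stress controlled by one measurable susceptibility. As it varies, the measured link dimension takes every value above two and, for the Weibull shapes seen in simulations, the box–subbox correlation takes every value between zero and one. An explicit load profile cancels the effect and restores exact inheritance.

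## Introduction

Micron-sized crystals do not flow smoothly. They are stronger than bulk samples and deform through strain bursts whose onset varies from specimen to specimen [1,2]. Obstacles to dislocation motion cut off these bursts and turn wild fluctuations into mild ones [3,4]. The stress of the first burst is usually described by weakest link statistics [5–7]. The same idea underlies mesoscale models in which every cell carries its own threshold. Such thresholds can be extracted from microscopic models by loading a small region with frozen surroundings, a method developed for glasses [8,9].

Berta, Péterffy and Ispánovity [10] applied this method to two-dimensional (2D) dislocation systems, dividing a periodic cell recursively into square boxes. They found Weibull distributions with shape parameter $k$ between 1.3 and 1.6. The scale parameter varied with box size as $L_{\rm box}^{-D/k}$, and the *link dimension* $D$ fell from about 3 towards 2 as point defects were added. At the same time, the correlation between a box and its softest subbox rose above 0.9. They attributed both $D>2$ and the loss of correlation to links cut by the subdivision. They concluded that above the event size $\xi_{\rm d}$ a box inherits the yield stress of its weakest subbox, so that $\xi_{\rm d}$ sets the representative volume element (RVE). The analysis has since been extended to three-dimensional simulations [11].

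This evidence is numerical. In glasses, too, the thresholds of large regions are well approximated by minima over smaller ones [9], although freezing is known to bias moduli and thresholds, and softer constraints have been proposed to reduce the bias [12–14]. To our knowledge, the joint law of box and subbox thresholds has not been derived for interacting dislocations.

In this paper we derive that law for pinned systems in which the fraction of cut links tends to zero. It confirms Weibull statistics and a finite $\xi_{\rm d}$, shows that these do not imply inheritance, and identifies the protocol for which inheritance does hold. Several ingredients are classical: Eshelby's inhomogeneity problem [15], Weibull's effective volume [5], the two-scale ansatz of homogenization [16] and the Poisson representation of multivariate extremes [17]. The longer proofs are in the Supplemental Material, S1–S4.

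## Model of pinned dislocations

As in Ref. [10], $N$ parallel edge dislocations with signs $b_i=\pm1$ glide along the $x$ axis in a periodic square of side $L$. Lengths are measured in units of the mean spacing $\rho^{-1/2}$, so $N=L^2$. Stresses are measured in units of $\mu b\sqrt\rho/[2\pi(1-\nu)]$.

Let $\mathcal B$ solve $\Delta^2\mathcal B=4\pi(\delta-1)$ on the unit torus $\mathbb T$. Near the origin it differs from $\frac12r^2\ln r$ by a smooth function. The periodic version of the dislocation stress $x(x^2-y^2)/r^4$ is
$$\sigma_L(r)=L^{-1}(\partial_x\partial_y^2\mathcal B)(r/L).$$

Dislocation $i$ starts at $r_i=Lz_i$ and moves to $r_i+b_iu_i\hat x$. Under a load $\tau f(z_i)$,
$$
\dot u_i=\tau f(z_i)+\sum_{j\ne i}b_j\sigma_L\big(r_i-r_j+(b_iu_i-b_ju_j)\hat x\big)-V_i'(u_i)+\delta_i\,\phi(u_i/\delta_i). \tag{1}
$$
The last two terms describe a pinning well that equals $V_i$ within a core of half-width $\delta_i$ and softens beyond it.

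Write the second and third terms together as $-\partial_iW(u)$, and let $H=W''(0)$. Its off-diagonal elements are
$$
H_{ij}=N^{-1}K(z_i-z_j),\qquad K=\partial_x^2\partial_y^2\mathcal B,\qquad |K(z)|\le c|z|^{-2}. \tag{2}
$$
Here and below $c$ denotes constants independent of $L$, and $\|\cdot\|$ is the Euclidean or operator norm.

The linear response to uniform global loading is $v=H^{-1}\mathbf 1$. The response to a unit force on dislocation $i$ is $g^{(i)}=H^{-1}e_i$, and we put $g_i=g^{(i)}_i$. The size of a mode $u$ is its participation length $a(u)=\|u\|^2/(\sum_ju_j^4)^{1/2}$, and $a_i=a(g^{(i)})$.

We consider any sequence of configurations with $L\to\infty$ that has the following properties.

* **(A1) Equilibrium.** $\nabla W(0)=0$, all distances $|r_i-r_j|$ exceed a fixed $r_0>0$, and $|V_i'''|\le c$.
* **(A2) Stability.** The spectrum of $H$ lies in $[h,1/h]$ for a fixed $h>0$.
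* **(A3) Homogeneity.** The empirical distribution of $(z_i,v_i,g_i,a_i)$ converges weakly to a product $dz\,\Pi(dv,dg,da)$.
* **(A4) Random wells.** Given the configuration, the $\delta_i>0$ are independent with a common law, and ${\rm Prob}(\delta_i\le t)\sim c_0t^k$ as $t\to0$, where $0<k<2$. The function $\phi$ is odd, $C^1$ and zero on $[-1,1]$. Its slope increases strictly on $[1,y_*]$ and reaches $\phi'(y_*)>1/h$.

The interaction is neither truncated, linearized nor assumed weak, and the positions need not be ordered. The range of $k$ includes the values measured in Ref. [10]. Explicit systems satisfying all four conditions are given in S4.

## Loading protocol and the stress felt inside a box

A *probe* consists of an open set $\Omega\subset\mathbb T$ with boundary of zero area and a bounded continuous load profile $f\not\equiv0$ on $\Omega$. Dislocations outside $\Omega$ are fixed. The *local yield stress* $\tau_{\rm y}$ is the load at which the stable equilibrium branch starting from $u=0$ ends. The *critical mode* is the null vector of the Hessian there. The protocol of Ref. [10] uses $f=1$ on squares of side $2^{-B}$, with $B=0$ denoting the whole torus.

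Let $G$ be the operator with Fourier multiplier $4q_x^2q_y^2/q^4$, taken as zero at $q=0$. Then $0\le G\le1$, and convolution with the distribution $K$ equals $\pi G$. Define the susceptibility
$$
\chi=\pi\bar v,\qquad \bar v=\int v\,d\Pi=\lim N^{-1}\,\mathbf 1\cdot H^{-1}\mathbf 1\ge h. \tag{3}
$$
Thus $\chi/\pi$ is the initial slope of plastic strain against stress under global loading, with strain in units of $b\sqrt\rho$.

The *stress profile* $s$ of a probe is defined by
$$
s+\chi Gs=f\ \text{ in }\Omega,\qquad s=0\ \text{ outside }\Omega. \tag{4}
$$
Since $G\ge0$, there is a unique solution in $L^2$. This is Eshelby's problem for an inclusion with extra shear compliance, and it contains no microscopic length.

**Result 1.** *Let $H_\Omega$ be the block of $H$ belonging to $\Omega$, and let $w=H_\Omega^{-1}f$, extended by zero. Then $w_i\approx s(z_i)v_i$, in the sense that every smooth $\eta$ compactly supported in $\Omega$ satisfies*
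$$
\limsup_{L\to\infty}N^{-1/2}\|w-\eta v\|\le\frac{1+\chi}{h}\,\|s-\eta\|_{L^2}. \tag{5}
$$

To prove this, use $Hv=\mathbf 1$ to write
$$
[H(\eta v)]_i=\eta(z_i)+\frac1N\sum_{j\ne i}K(z_i-z_j)\,[\eta(z_j)-\eta(z_i)]\,v_j .
$$
The kernel in the sum is bounded by $c/|z_i-z_j|$. Split it with a continuous cutoff at distance $\varepsilon$. By (A1), the near part has absolute row and column sums at most $c\varepsilon$. As $\|v\|\le\sqrt N/h$, it contributes at most $c\varepsilon\sqrt N$ in norm.

The far kernel is continuous. By (A3) and the bound on $\|v\|$, the measures $N^{-1}\sum_jv_j\delta_{z_j}$ converge weakly to $\bar v\,dz$. The far sum therefore converges to the corresponding integral, uniformly in $z_i$. As $\varepsilon\to0$, that integral tends to
$$
\bar v\int K(z-z')[\eta(z')-\eta(z)]\,dz'=\chi G\eta(z),
$$
because $G$ annihilates constants. Hence $N^{-1/2}\|H_\Omega(w-\eta v)\|$ tends to $\|(1+\chi G)(s-\eta)\|_{L^2(\Omega)}$, and (A2) gives Eq. (5). ∎

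Now let $\eta\to s$ and test against bounded Lipschitz functions. The empirical distribution of $(z_i,v_i,g_i,a_i,w_i)$ is seen to converge to the law of $(z,v,g,a,s(z)v)$. This holds jointly for finitely many probes.

## Joint statistics of local yield stresses and event sizes

Define
$$
\zeta(g)=\max_{0\le y\le y_*}[y-g\phi(y)],\qquad A=c_0\int\left|\frac v{\zeta(g)}\right|^kd\Pi .
$$
Since $\zeta\ge1$ and $\bar v>0$, we have $0<A<\infty$. Let $\Pi_*$ be the law of $a$ when $\Pi$ is reweighted by $|v/\zeta(g)|^k$. Let $(Z_j,X_j)$ be a Poisson process on $\mathbb T\times(0,\infty)$ with intensity $AkX^{k-1}dz\,dX$. Its points are the *links*, with positions $Z_j$ and intrinsic strengths $X_j$.

**Result 2.** *For finitely many probes with stress profiles $s_\alpha$, the rescaled yield stresses $N^{1/k}\tau_{{\rm y},\alpha}$ converge jointly in distribution to*
$$
T_\alpha=\min_j\frac{X_j}{|s_\alpha(Z_j)|}. \tag{6}
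$$
*Equivalently,*
$$
{\rm Prob}(T_\alpha>t_\alpha\text{ for all }\alpha)=\exp\left[-A\int_{\mathbb T}\max_\alpha|t_\alpha s_\alpha(z)|^k\,dz\right]. \tag{7}
$$
*The critical mode is localized around one dislocation, uniformly in $L$. Its size converges in distribution to $\Pi_*$ for every probe.*

The proof is given in S1. Each yield stress is thus Weibull distributed with shape $k$ and scale
$$\lambda=\Big(AL^2\int|s|^k\Big)^{-1/k}.$$
The event size distribution does not depend on the box, and its median is a finite dynamic length $\xi_{\rm d}$. These are the properties observed in the defect-rich systems of Ref. [10]. Equation (6) adds that different boxes weight the *same* links differently.

## Box–subbox correlations and the link dimension

Take $f=1$, and let $s_B$ be the stress profile of a level-$B$ square. Note that $s_0=1$. Let $T_m$ be the limiting yield stress of a level-$m$ box, and $T_{m,n}$ the minimum over its level-$n$ subboxes. The latter is given by Eq. (6) with the profile $S$, the sum of the subbox profiles.

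Normalize $|s_m|^k$ and $|S|^k$ to probability densities $p$ and $p'$, and put
$$
\mathcal A(\theta)=\int\max\{\theta p,(1-\theta)p'\}\,dz .
$$
To find the mixed moment, rescale both variables to unit Weibull scale and integrate Eq. (7), substituting $t^k=R\theta$ and $t'^k=R(1-\theta)$. The Pearson correlation of the limit law is then
$$
C_{m,n}=\frac{k^{-2}\Gamma(\frac2k)\int_0^1[\theta(1-\theta)]^{\frac1k-1}\mathcal A(\theta)^{-\frac2k}\,d\theta-\Gamma(1+\frac1k)^2}{\Gamma(1+\frac2k)-\Gamma(1+\frac1k)^2}. \tag{8}
$$
The sample correlation tends to this value when first $L$ and then the number of realizations become large.

Let $I_n$ be the mean of $|s_n|^k$ over its box. The link dimension read off from levels $0$ and $n$, through $\lambda_n/\lambda_0=2^{nD_n/k}$, is
$$
D_n=2-\frac1n\log_2I_n. \tag{9}
$$
Both quantities depend on the material only through $k$ and $\chi$.

**Result 3.** *For every $\chi>0$ and $n>m\ge0$:*

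*(a) $C_{m,n}<1$, and the ratio $T_{m,m+1}/T_m$ equals any prescribed constant with probability zero. Both statements persist in the limit $m\to\infty$ at fixed $n-m$.*

*(b) $D_n>2$, and $D_n\to\infty$ as $\chi\to\infty$.*

*(c) If $1<k<2$, then $C_{0,n}\to0$ as $\chi\to\infty$.*

Part (a), proved in S2, shows that inheritance fails and that no level-dependent calibration factor can repair it. Part (c), proved in S3, reflects a concentration of the stress at the box edges.

To prove (b), let $\varrho$ be the spectral measure of $G$ restricted to the box, taken in the normalized constant function. It is a probability measure on $[0,1]$. Its mean $\beta_n$ is the box average of $G1_\Omega$.

This measure has no atom at zero. Indeed, $\langle\eta,G\eta\rangle=0$ forces $\eta=\eta_1(x)+\eta_2(y)$, and such a function cannot be supported in the box unless it vanishes. The box averages of $s_n$ and $s_n^2$ are $\int(1+\chi t)^{-1}d\varrho$ and $\int(1+\chi t)^{-2}d\varrho$. Convexity gives
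$$
(1+\chi\beta_n)^{-k}\le I_n\le\left[\int\frac{d\varrho(t)}{(1+\chi t)^2}\right]^{k/2}\le\left[1-\beta_n+\frac{\beta_n}{(1+\chi)^2}\right]^{k/2}, \tag{10}
$$
where only the first inequality requires $k\ge1$. The integral is below one and tends to zero as $\chi\to\infty$. ∎

The profiles are continuous in $\chi$, in the $L^2$ norm, and tend to $1_\Omega$ as $\chi\to0$. Every $\chi>0$ is realized by the systems of S4. Hence $D_n$ *takes every value in* $(2,\infty)$ and, for $1<k<2$, $C_{0,n}$ *takes every value in* $(0,1)$, although $\xi_{\rm d}/L_{\rm box}\to0$ in all these systems.

For $k\ge1$ the bounds (10) agree to first order, so
$$
D_n=2+\frac{k\beta_n}{n\ln2}\,\chi+O(\chi^2). \tag{11}
$$
The Fourier series of the half-size square gives
$$\beta_1=\frac{16}{\pi^4}\sum_{j,l\in2\mathbb Z+1}(j^2+l^2)^{-2}=\frac{2G_{\rm Cat}}{\pi^2}\approx0.186,$$
with $G_{\rm Cat}$ Catalan's constant. Averaging Eq. (13) below gives $\beta_\infty=(2\ln2)/\pi\approx0.441$. By contrast, $1-C_{m,n}=O(\chi^2)$ (see S2). A correlation close to one is therefore a weak test for this bias.

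## Compensated loading and the representative volume

Equation (4) can be read backwards to find the load that produces a uniform stress.

**Result 4.** *Load every square with the profile*
$$
f_\Omega=1+\chi\,G1_\Omega. \tag{12}
$$
*Then $N^{1/k}\tau_{\rm y}(\Omega)$ converges, jointly for the squares, to $\min_{Z_j\in\Omega}X_j$. The ratio of the yield stress of a box to that of its softest subbox tends to one in probability. In particular, $C_{m,n}=1$ and $D_n=2$ for every $\chi$. No other load with $s\ge0$ recovers this minimum of the intrinsic strengths.*

To check that this load is admissible, note that $\partial_x\partial_y1_\Omega$ is a sum of delta functions at the four corners $z_c$. The signs are positive at the lower left and upper right corners and negative at the others. Therefore
$$\pi G1_\Omega(z)=\sum_c\pm(\partial_x\partial_y\mathcal B)(z-z_c).$$
Near the origin, $\partial_x\partial_y\mathcal B$ equals $xy/r^2$ plus a smooth function. So $f_\Omega$ is bounded and continuous in the open square.

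Equation (4) is now solved by $s=1_\Omega$, and Result 2 gives the convergence. Conversely, by Eq. (7) two probes have almost surely equal $T$ only if their $|s|$ agree almost everywhere, and $s$ determines $f$. ∎

For a box much smaller than the cell, the profile becomes
$$
f_\Omega(x,y)=1+\frac\chi\pi\sum_{c=1}^4\frac{|x-x_c|\,|y-y_c|}{(x-x_c)^2+(y-y_c)^2}. \tag{13}
$$
The added term is the mean stress the frozen dislocations would have produced had they been free to slip. Its only parameter follows from one small global load step, through Eq. (3).

## Summary & outlook

We derived the joint limit law of local yield stresses for stable pinned dislocation systems with long-range interactions. It establishes Weibull statistics and a box-independent dynamic length in this class. It also shows that a finite dynamic length is not sufficient for inheritance. Slip inside a loaded box creates a back stress that depends on the geometry of the box and does not decay with its size. This alone lowers box–subbox correlations and raises the measured link dimension. With the load (12), large boxes do inherit the strength of their weakest part, as an RVE requires.

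The assumptions limit these conclusions. Condition (A2) excludes pure dislocation systems and states with arbitrarily soft modes at zero load. The exponent $k$ is an input, and we have not shown that the relaxed configurations of Ref. [10] obey (A1)–(A4). The system-spanning events observed directly in that work are not in question. What follows here is that $D>2$ and $C_{m,n}<1$ are not, by themselves, evidence of such events. Repeating the subdivision with compensated loading offers a way to separate the two causes. A similar correction is plausible in three dimensions and in glasses, but it is not proved here.

## Supplemental Material

### S1. Proof of Result 2

*Localization.* By (A2), the series $H_\Omega^{-1}=h\sum_{l\ge0}(1-hH_\Omega)^l$ converges in norm, uniformly in $L$ and $\Omega$. By Eq. (2) and (A1), each column of $H$ has norm at most $c/R$ beyond distance $R$, and a disc of radius $R\ge1$ contains at most $cR^2$ dislocations.

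By induction, each term of the series applied to $e_i$ has uniformly small norm outside a large enough disc around $r_i$. The same then holds for $H_\Omega^{-1}e_i$. For $i\in\Omega$, restricting $Hg^{(i)}=e_i$ to $\Omega$ also gives
$$
\|H_\Omega^{-1}e_i-g^{(i)}\|\le(1+h^{-2})\,\|g^{(i)}1_{\Omega^c}\|. \tag{S1}
$$
The right side tends to zero uniformly as the distance from $r_i$ to the frozen dislocations grows.

*Anharmonic terms.* Second derivatives of $\sigma_L$ are $O(r^{-3})$ and hence summable over the dislocations. Thus $\|W''(u)-H\|\le c\|u\|$ in a fixed ball. By the contraction principle, $\nabla_\Omega W(u)=F$ has a unique small solution $U(F)$ for $\|F\|$ below a fixed constant, and
$$\|U(F)\|\le c\|F\|,\qquad \|U'(F)-H_\Omega^{-1}\|\le c\|F\|.$$

Put $\tau_N=N^{-1/k}$. Since $k<2$, we have $\tau_N\sqrt N\to0$. Write
$$\tau=t\tau_N,\qquad \delta_i=d_i\tau_N,\qquad u_i=\delta_iy_i,\qquad P_i=d_i\phi(y_i).$$
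Fix $t_0$ and $R$, and follow the branch while $t\le t_0$ and $\|P\|\le R$. By continuity, $u=U(\tau_N(tf+P))$ there. Consequently
$$
|d_iy_i-tw_i-(H_\Omega^{-1}P)_i|\le E_i, \tag{S2}
$$
where
$$
E_i=\int_0^{t_0}\Big|\big[(U'(t\tau_Nf)-H_\Omega^{-1})f\big]_i\Big|\,dt+cR\tau_N(t_0\|f\|+R).
$$
The $E_i$ do not depend on the well widths, and $N^{-1}\sum_iE_i^2=O(N\tau_N^2)\to0$.

*Candidates.* Call $i\in\Omega$ a candidate if $d_i\le t_0|w_i|+E_i+R/h$. By (S2), all other sites have $|y_i|<1$ and $P_i=0$. Sites are candidates independently, with probability at most $cN^{-1}(1+|w_i|+E_i)^k$.

By Hölder's inequality, a deterministic set of $\varepsilon N$ sites contains on average at most $c\varepsilon^{1-k/2}$ candidates. Also ${\rm Prob}(\min_id_i<\varepsilon)\le c\varepsilon^k$. So, with probability arbitrarily close to one for large $L$:

* the number of candidates is bounded, and so are their $|w_i|$ and $1/d_i$;
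* their $E_i$ are arbitrarily small;
* they are farther than $\sqrt L$ from the frozen dislocations and from each other.

For the last point, only $o(N)$ sites lie that close to the boundary. There are $O(NL)$ close pairs, and each pair with bounded $|w|+E$ consists of two candidates with probability $O(N^{-2})$.

By localization and (S1), the block of $H_\Omega^{-1}$ on the candidates is ${\rm diag}(g_i)+o(1)$. Here $o(1)$ means convergence to zero in probability, uniformly along the branch. For candidates, (S2) becomes
$$
y_i-g_i\phi(y_i)=tw_i/d_i+o(1). \tag{S3}
$$

*Stability.* The Hessian is $W''_\Omega(u)-\Phi$, with $\Phi={\rm diag}\,\phi'(y_i)$. Positivity of its diagonal keeps all $|y_i|<y_*$, so $\Phi$ is nonnegative and bounded. The Hessian is positive definite exactly when
$$
\Phi^{1/2}(W''_\Omega)^{-1}\Phi^{1/2}={\rm diag}\big(g_i\phi'(y_i)\big)+o(1) \tag{S4}
$$
has all eigenvalues below one.

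Let $\bar y(g)\in(1,y_*)$ solve $g\phi'(\bar y)=1$. The function $y-g\phi(y)$ increases on $[0,\bar y]$ to its maximum $\zeta(g)$. By (S4), $|y_i|\le\bar y(g_i)+o(1)$ on the branch, and stability can be lost only when equality holds for some $i$.

The restriction $\|P\|\le R$ can now be removed. If $P_i\ne0$, the left side of (S3) has modulus at least $1-o(1)$, so $d_i\le2t_0|w_i|$. Hence
$$\|P\|\le\phi(y_*)\sum_{i:\ d_i\le2t_0|w_i|}d_i .$$
This bound does not involve $R$, and it is bounded in probability by the same counting estimates. For large $R$, the restriction is therefore reached only with arbitrarily small probability.

*The yield point.* The branch stays bounded, so by the implicit function theorem it can end only through loss of stability. Put
$$t_*=\min_i\frac{d_i\zeta(g_i)}{|w_i|}.$$
If $t_*\le t_0$, the minimizer is a candidate, and (S3) gives $t\le t_*+o(1)$ on the branch. If the branch ends before $t_0$, some site has $|y_i|=\bar y(g_i)+o(1)$, and (S3) gives $t\ge t_*-o(1)$ there. Thus
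$$
\min(\tau_{\rm y}/\tau_N,t_0)-\min(t_*,t_0)\to0\quad\text{in probability}.
$$

*Poisson limit.* The $d_i$ are independent, with $N\,{\rm Prob}(d_i\le d)\to c_0d^k$. The empirical distribution of the remaining variables converges by Result 1. A superposition of independent, uniformly rare points whose mean measures converge tends to a Poisson process [18].

The points $(z_i,v_i,g_i,a_i,d_i)$ therefore converge to a Poisson process of intensity $c_0\,dz\,d\Pi\,d(d^k)$, carrying the marks $w_\alpha=s_\alpha(z)v$. Large values of $|w|$ are negligible by the Hölder estimate. The substitution $X=d\,\zeta(g)/|v|$ gives the link process, with independent marks $a$ of law $\Pi_*$. As $t_0$ is arbitrary, Eq. (6) follows. Equation (7) is its void probability.

*The critical mode.* The limit process has no ties. At yield, exactly one diagonal entry of (S4), say entry $i$, tends to one, and the others stay away from one in probability. The top eigenvector of (S4) is then $e_i+o(1)$.

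A null vector $u^0$ of the Hessian obeys $u^0=(W_\Omega'')^{-1}\Phi u^0$, and $\Phi^{1/2}u^0$ is that top eigenvector. By (S1), $u^0$ is proportional to $g^{(i)}+o(1)$ in norm. It is therefore localized. Since $g_i\ge h$ and $\|g^{(i)}\|\le1/h$, its size is $a_i+o(1)$. ∎

### S2. Proof of Result 3(a)

We have $\mathcal A(\theta)\ge\max(\theta,1-\theta)$, with equality for all $\theta$ only if $p=p'$. By Eq. (8), $C_{m,n}=1$ thus requires $|s_m|$ to be proportional to $|S|$.

Since $\Delta^2G=4\partial_x^2\partial_y^2$, each profile obeys the elliptic equation $(\Delta^2+4\chi\partial_x^2\partial_y^2)s=0$ in its box and is analytic there. Moreover, $\int s=\langle s,(1+\chi G)s\rangle>0$.

First let $m=0$. If $s_n$ were constant in its box, $G1_\Omega$ would be constant there too. But its term $xy/r^2$ has a direction-dependent limit at each corner. So $s_n$ is not constant, all level sets of $|s_n|$ in the box have zero area, and $C_{0,n}<1$.

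Now let $m\ge1$, and let $\Omega'$ be a corner subbox of the parent $\Omega$. We claim that, for any constant $\kappa$,
$$
s_m=\kappa s_n\text{ on }\Omega'\quad\Longrightarrow\quad\int_{\Omega\setminus\Omega'}s_m=0. \tag{S5}
$$
Put $\eta=s_m1_{\Omega\setminus\Omega'}$. Subtracting the two equations (4) gives $\chi G\eta=1-\kappa$ on $\Omega'$. Off the support of $\eta$, the function $G\eta$ is biharmonic and hence analytic. It therefore keeps this constant value on the whole exterior of $\Omega$, which adjoins $\Omega'$.

We may now test $\Delta^2(G\eta-{\rm const})=4\partial_x^2\partial_y^2\eta$ against a polynomial, since both sides are supported in $\overline\Omega$. The biharmonic polynomial $x^2y^2-x^4/3$ gives $0=16\int\eta$, proving (S5).

If $|s_m|=\kappa|S|$, analyticity gives $s_m=\pm\kappa s_n$ on each subbox. The integral in (S5) is then a sum of $4^{n-m}-1$ terms $\pm\kappa\int s_n$. An odd number of such terms cannot cancel, so $C_{m,n}<1$.

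For $n=m+1$, every subbox is a corner subbox. By reflection symmetry, the integral in (S5) equals $\frac34\int s_m>0$. Hence all level sets of $|s_m/S|$ have zero area. This rules out atoms of $T_{m,m+1}/T_m$ when both minima come from the same link. When they come from different links, the continuous distribution of the $X_j$ rules them out.

As $m\to\infty$, the operators rescaled to a unit parent converge in norm to their counterparts in the infinite plane, because the periodic correction to $K$ is bounded. The profiles converge in $L^2$, and the argument for $m\ge1$ applies unchanged in the plane. ∎

For small $\chi$, put $\xi=(p-p')/(p+p')$ and let $\langle\cdot\rangle$ denote the average with weight $(p+p')/2$. Then $\langle\xi\rangle=0$ and $2\mathcal A=1+\langle|2\theta-1+\xi|\rangle$. So $\mathcal A$ exceeds $\max(\theta,1-\theta)$ by at most $\langle(|\xi|-|2\theta-1|)_+\rangle$. Equation (8) gives
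$$1-C_{m,n}\le c\langle\xi^2\rangle\le c\int(\sqrt p-\sqrt{p'})^2=O(\chi^2).$$
The last step uses $\big||s|^{k/2}-1\big|\le|s-1|$ and $\|s-1\|_{L^2(\Omega)}\le\chi$.

### S3. Proof of Result 3(c)

In this section constants are independent of $\chi$. Centre the box $\Omega$ at the origin and put $\gamma=\chi s_n$. Let $\psi$ be the periodic zero-mean solution of
$$\Delta^2\psi=4\gamma_{xy}. \tag{S6}$$
Then $G\gamma=\psi_{xy}$ and $\gamma=\chi(1-\psi_{xy})1_\Omega$.

Choose a smooth periodic $\psi_0$ equal to $xy$ near $\overline\Omega$. Multiplying Eq. (4) by $\gamma$ gives
$$\tfrac14\|\Delta\psi\|_{L^2}^2=\langle\gamma,G\gamma\rangle\le\int\gamma=\tfrac14\int\Delta\psi\,\Delta\psi_0 .$$
So $\psi$ is bounded in the Sobolev space $H^2$.

*The slip $\gamma$ stays bounded in the interior.* Let $\eta(y)$ be a smooth cutoff supported strictly within the $y$ range of the box. In that strip the coefficients do not depend on $y$, so difference quotients justify differentiation in $y$. Test (S6) against $\eta^4\psi_{yy}$. The right side becomes $4\chi\int_\Omega\eta^4\psi_{xyy}^2\ge0$. Integrating the left side by parts gives, in $L^2$ norms,
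$$
\|\eta^2\Delta\psi_y\|^2\le c\,\big(1+\|\eta^2\Delta\psi_y\|+\|\eta^2\psi_{yyy}\|\big).
$$
Also $\|\eta^2\psi_{yyy}\|\le\|\Delta(\eta^2\psi_y)\|+c\le\|\eta^2\Delta\psi_y\|+c$. Thus $\psi_{yyy}$ is bounded in $L^2$ on interior horizontal strips. Likewise $\psi_{xxx}$ is bounded on interior vertical strips.

Integrate (S6) over the rectangle from $(x',y')$ to $(x,y)$. Average $x'$ and $y'$ with smooth weights supported outside the coordinate ranges of the box, where $\gamma=0$. This expresses $4\gamma(x,y)$ through $\psi_{xy}$, a $y$ integral of $\psi_{xxx}$, an $x$ integral of $\psi_{yyy}$, and averaged terms controlled by $\|\psi\|_{H^2}$. Hence $\gamma$ is bounded in $L^2$ on every compact subset of $\Omega$.

*Its $L^k$ norm diverges.* Suppose instead that this norm stays bounded along a sequence $\chi\to\infty$. As $k>1$, there are weak limits $\gamma\in L^k$ and $\psi\in H^2$ that obey (S6), with $\psi_{xy}=1$ in $\Omega$. By symmetry $\psi$ is odd in both $x$ and $y$, so $\psi=xy$ in $\Omega$.

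Near the box, $\omega=\psi-xy$ is in $H^2$, vanishes inside and is biharmonic outside. It satisfies clamped boundary conditions and is therefore smooth up to the open edges.

At a horizontal edge $y=y_0$, test (S6) against $\varepsilon\,\eta(x)j((y-y_0)/\varepsilon)$, with $\eta,j$ smooth and compactly supported, $j(0)=0$ and $j'(0)=1$. As $\varepsilon\to0$, the right side vanishes because $\gamma$ is integrable. The left side tends to $\pm\int\eta\,\Delta\omega\,dx$, evaluated on the outer side of the edge. So $\Delta\omega=0$ there, and all second derivatives of $\omega$ vanish on the edge. The same holds on vertical edges.

Use a complex coordinate $z$ centred at a corner. Outside the box, Goursat's representation [19] gives $\partial_z^2\omega=\bar zF_1+F_2$ with $F_1,F_2$ holomorphic. The function $zF_1+F_2$ vanishes on the horizontal edge, and $-zF_1+F_2$ vanishes on the vertical one. Both vanish identically, so $\omega_{xy}=0$.

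By analyticity, $\psi_{xy}=1$ on the whole exterior as well as in $\Omega$. This is impossible for a periodic function. Hence $\int|\gamma|^k\to\infty$.

Together, the two estimates show that $p'$ puts vanishing mass on compact subsets of the open subboxes. Since $p=1$ for $m=0$, we obtain $\mathcal A(\theta)\to1$. Dominated convergence in Eq. (8) gives $C_{0,n}\to0$. ∎

### S4. Systems with any prescribed susceptibility

Place dislocations with checkerboard signs on a rectangular lattice, and take $V_i=\kappa u^2/2$. Internal stresses vanish by inversion symmetry. For the calculation, use spacing $1$ along $x$ and a large integer spacing $\ell$ along $y$.

The diagonal of $H$ is constant. The Fourier transform in $x$ of the infinite-plane kernel is
$$\tilde K(q,y)=\pi|q|\,(1-|qy|)\,e^{-|qy|}.$$
Summing periodic images along rows first reproduces Eq. (2). By Poisson summation, the off-diagonal part of $H$ has, at wave vector $(q,\vartheta/\ell)$ with $|q|\le\pi$, the bounded eigenvalue
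$$
\hat K(q,\vartheta)=-\frac{\pi^2}3-\frac{q^2}2+M+M',
$$
where
$$
M=\sum_{n\in\mathbb Z}\tilde K(q,n\ell)\cos n\vartheta=4\pi\ell q^2\sum_{j\in\mathbb Z}\frac{(\vartheta+2\pi j)^2}{[q^2\ell^2+(\vartheta+2\pi j)^2]^2},
$$
$$
M'=\sum_{n\ne0}\sum_{j\ne0}\tilde K(q+2\pi j,n\ell)\cos n\vartheta .
$$
At $q=0$ we have $M=0$.

If $|q|\ell\ge5$, the term $n=0$ dominates and $M\ge\frac34\pi|q|\ge\frac34q^2$. If $|q|\ell<5$, the term with $2\pi\le\vartheta+2\pi j<4\pi$ gives $M\ge c\ell q^2$, which is at least $\frac34q^2$ for large $\ell$.

The function $M'$ is smooth and even in $q$, and $\partial_q^2M'\to0$ uniformly as $\ell\to\infty$. At $q=0$ all its coefficients are negative. For large $\ell$, therefore,
$$M'(q,\vartheta)\ge M'(0,\vartheta)-q^2/4\ge M'(0,0)-q^2/4 .$$
Adding the estimates gives $\hat K(q,\vartheta)\ge\hat K(0,0)$. The uniform vector is thus a lowest eigenvector of $H$.

Rescale to unit density and choose $\kappa$ so that this lowest eigenvalue is any prescribed $h_0>0$. Then (A1) and (A2) hold, $v_i=1/h_0$ and $\chi=\pi/h_0$. Rigid translation has eigenvalue $\kappa$, so $\kappa\ge h_0$ and the wells are confining.

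The $g_i$ and $a_i$ are bounded and independent of $i$, so (A3) holds along a subsequence of cell sizes. Finally, choose $\phi$ and the widths $\delta_i$ according to (A4). ∎
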